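\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Weil Algebras and Exceptional Torsion in Congruence $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an odd prime $p$, the integral cohomology ring of each congruence quotient of a uniform pro-$p$ group is shown to be the cohomology of a rescaled Weil algebra over $\Z_p$. There is no restriction on the degree or on the Lie algebra.

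This is used to compute all the integral cohomology groups of the kernel of $SL_2(\Z/p^{k+1})\to SL_2(\F_p)$. Its exceptional dimension is exactly $2p^{k-1}-2$, which for $k=2$ was predicted by Pakianathan and Rogers. For the other simple Lie algebras, the asymptotic exponent is computed in terms of the dual Coxeter number, and torsion of larger order, governed by the Coxeter number, is exhibited. In particular the exponent of the cohomology of a $p$-group can exceed its asymptotic exponent by an arbitrarily large factor. Finally, the algebraic spectral sequence of Pakianathan and Rogers is shown to differ from the Bockstein spectral sequence in every simple type except $\fsl_2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an odd prime $p$. A \emph{Lie lattice} is a Lie algebra $\fg$ over $\Z_p$ which is free of finite rank. The Baker--Campbell--Hausdorff series turns $p\fg$ into a uniform pro-$p$ group $\exp(p\fg)$, and all uniform groups arise in this way (see \cite{DDMS}). We study the finite quotients
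$$
\Gamma_{\fg,k}=\exp(p\fg)/\exp(p^{k+1}\fg),\qquad k\geq 1,
$$
and we always write $t=p^{k-1}$. By a \emph{Chevalley lattice} we mean the Lie algebra $\fg$ of a split, simple, simply connected group $\mathbf G$ over $\Z_p$. In that case $\Gamma_{\fg,k}$ is the kernel of $\mathbf G(\Z/p^{k+1})\to\mathbf G(\F_p)$.

For a finite $p$-group $G$, let $e(G)$ be the least positive integer that kills $H^m(G,\Z)$ for all $m>0$. Let $e_\infty(G)$ be the least one that does so for all large $m$. A class of positive degree not killed by $e_\infty(G)$ is called \emph{exceptional}, and the \emph{exceptional dimension} $ED(G)$ is the largest degree of such a class. Adem \cite{Ad} conjectured that there are no exceptional classes. Pakianathan \cite{Pk} refuted this by showing that $\Gamma_{\fsl_2,2}$ has $e_\infty=p^2$ and $e=p^3$.

The mod $p$ cohomology of $\Gamma_{\fg,k}$ is an exterior algebra tensored with a polynomial algebra, by work of Browder and Pakianathan \cite{BP} and of Weigel \cite{We}. In \cite{BP} the page $B_2$ of the Bockstein spectral sequence of $\Gamma_{\fg,2}$ was identified with the cohomology of $\fg/p$ with coefficients in its polynomial functions. Pakianathan and Rogers \cite{PR} then built an algebraic spectral sequence $E_r$ with $E_1=B_2$. For simple $\fg$ they computed it in any bounded range of degrees for almost all $p$, and they proved that $ED(\Gamma_{\fsl_2,2})\geq 2p-2$. They expected equality here, and they left open whether $E_r=B_{r+1}$ for $r>1$. Towers \cite{To} has since determined the page $E_1$ for $\fsl_2$ in all degrees. That page does not determine the orders of the higher torsion.

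Our main result describes the integral cohomology itself. Let $c^i_{jl}$ be the structure constants of $\fg$. Let $W(\fg)=\Lambda(x_1,\dots,x_n)\otimes\Z_p[y_1,\dots,y_n]$, with $x_i$ in degree $1$ and $y_i$ in degree $2$, and give it the differential
\begin{equation}\label{eq:D}
Dx_i=t\,y_i-\sum_{j<l}c^i_{jl}x_jx_l,\qquad Dy_i=\sum_{j,l}c^i_{jl}y_jx_l .
\end{equation}
Thus $D=d_0+t\,d_1$, where $d_0$ is the Chevalley--Eilenberg differential and $d_1$ is the derivation $x_i\mapsto y_i\mapsto 0$. For $t=1$ this is the classical Weil algebra. The spectral sequence $E_r$ of \cite{PR} is that of the double complex $(W(\fg)/p,d_0,d_1)$.

\begin{thm}[Integral comparison]\label{thm:A}
For every Lie lattice $\fg$ and every $k\geq1$, there is an isomorphism of graded rings
$$
H^*(\Gamma_{\fg,k},\Z_p)\cong H^*(W(\fg),pD).
$$
\end{thm}

The corresponding comparison for the torsion-free group $\exp(p\fg)$ is due to Lazard \cite{La} over $\Q_p$ and to Huber, Kings and Naumann \cite{HKN} over $\Z_p$. We also prove a version of Theorem~\ref{thm:A} for the group $G(\fL)$ that \cite{BP} attaches to an arbitrary Lie algebra $\fL$ over $\F_p$, whether or not $\fL$ lifts (Corollary~\ref{cor:nolift}).

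For $\fsl_2$ the complex can be solved completely. Theorem~\ref{thm:full} lists all of its cohomology groups, and has the following consequence.

\begin{thm}[Exceptional torsion for $\fsl_2$]\label{thm:B}
Let $G=\Gamma_{\fsl_2,k}$ with $k\geq2$. Then
$$
e_\infty(G)=p^k,\qquad e(G)=p^{2k-1},\qquad ED(G)=2p^{k-1}-2 .
$$
For $m>0$, the group $p^kH^m(G,\Z)$ is zero unless $m=4l$ with $2l<p^{k-1}$. In that case it is cyclic of order $p^{\,k-1-\lfloor\log_p(2l-1)\rfloor}$.
\end{thm}

For a Chevalley lattice, let $h$ be the Coxeter number, $h^\vee\leq h$ the dual Coxeter number, and $N$ the number of positive roots.

\begin{thm}[Exponents for simple Lie algebras]\label{thm:C}
Let $\fg$ be a Chevalley lattice, let $p>h$ and $k\geq2$, and put $G=\Gamma_{\fg,k}$. Then
$$
e_\infty(G)=p\,t^{h^\vee-1},\qquad p\,t^{h}\leq e(G)\leq p\,t^{\max(N,2)},\qquad ED(G)\geq 2h\lfloor p/h\rfloor .
$$
In particular $e(G)=p\,t^h$ in types $A_1$, $A_2$, $B_2$ and $G_2$.
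\end{thm}

Theorem~\ref{thm:einf} gives $e_\infty$ at the smaller primes too, provided that $\fg/p$ is simple.

To illustrate, take $\fg=\mathfrak{sp}_{2n}$, $p>2n$ and $k=2$. The group has class two and exponent $p^2$, while $e_\infty=p^{n+1}$ and $e\geq p^{2n+1}$. Theorem~\ref{thm:B} shows that $e/e_\infty$ is unbounded even at a fixed prime. We know of no earlier example in which this ratio exceeds $p$.

The question about the two spectral sequences has a negative answer.

\begin{thm}[The two spectral sequences]\label{thm:D}
Let $\fg$ be a Chevalley lattice, and let $B_r$ be the Bockstein spectral sequence of $\Gamma_{\fg,2}$. If $\fg=\fsl_2$, then $B_{r+1}\cong E_r$ as graded vector spaces for all $r$. In every other type, and for every odd $p$, we have $\dim B_3<\dim E_2$ in total degree $2p$.
\end{thm}

The argument runs as follows.

\noindent(1) A set-theoretic section of $\exp(p\fg)\to\Gamma_{\fg,k}$ is corrected to a homotopy-multiplicative map into the enveloping algebra of a differential graded Lie algebra. The resulting map on cochains is divisible by $p^m$ in degree $m$, and after division it can be examined mod $p$.

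\noindent(2) The asymptotic exponent is the order of a single class attached to the highest root. It is detected on a Heisenberg subalgebra.

\noindent(3) Exceptional classes come from the basic invariant polynomial of highest degree.

\noindent(4) Upper bounds come from the weight decomposition and the transfer from a parabolic subalgebra.

The construction in (1) is carried out in the appendix. We do not determine $e(G)$ exactly in rank three or more; see Section~\ref{sec:comments}.

\section{The Weil Algebra and the Comparison Theorem}\label{sec:weil}

It is useful to allow more general quotients. Let $\ff$ be a Lie lattice and $\fn$ an ideal of finite index. Put
$$
G=G(\ff,\fn)=\exp(p\ff)/\exp(p^2\fn),\qquad W=W(\ff,\fn)=\Lambda(\ff^*)\otimes S(\fn^*),
$$
with $\ff^*$ in degree $1$ and $\fn^*$ in degree $2$. Let $D$ be the sum of the Chevalley--Eilenberg differential and the derivation which is the restriction map $\ff^*\to\fn^*$ on $\ff^*$ and zero on $\fn^*$. The pair $(\fg,t\fg)$ gives $\Gamma_{\fg,k}$ and \eqref{eq:D}. We write $\cH=\bigoplus_{m>0}H^m(W,D)$, or $\cH(\fg)$ for the pair $(\fg,t\fg)$. Three elementary properties will be used.

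\smallskip
\noindent(W1) The algebra $W\otimes\Q$ is free on the $x_i$ and the $Dx_i$, so it is acyclic. Hence each $\cH^m$ is finite. If $Z$ and $B$ are the cocycles and coboundaries of $D$, then
$$
pH^m(W,pD)=pZ^m/pB^m\cong\cH^m\qquad(m>0).
$$

\noindent(W2) Suppose that $\{x_j\}_{j\in J}$ is part of a basis of $\ff^*$ and restricts to part of a basis of $\fn^*$. Then $W\to W/I$ is a quasi-isomorphism, where $I=(x_j,Dx_j)_{j\in J}$. Indeed the $x_j$ and $Dx_j$ belong to a free generating set of $W$. So the graded complex of the $I$-adic filtration is $W/I$ tensored with the acyclic algebra $\Lambda(x_j)\otimes\Z_p[Dx_j]$.

\smallskip
\noindent(W3) An element $v\in\ff$ acts on $W$ as $D\iota_v+\iota_vD$, where $\iota_v$ is contraction on $\Lambda(\ff^*)$. So it acts by zero on $\cH$.

\smallskip
Choose a section $\sigma:G\to\exp(p\ff)$ with $\sigma(1)=1$, and write
\begin{equation}\label{eq:section}
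\sigma(g)=\exp(p\,\ell(g)),\qquad \sigma(g)\sigma(g')=\exp(p^2z(g,g'))\,\sigma(gg').
\end{equation}
Modulo $p$, the function $\ell$ is a homomorphism $G\to\ff/p\ff$. Likewise $z$ is a $2$-cocycle with values in $\fn/p\fn$, and it classifies the central extension $\exp(p\ff)/\exp(p^3\fn)$ of $G$. Define a map of algebras
$$
\psi:W/p\to H^*(G,\F_p),\qquad \psi(x)=\pm[x\circ\ell],\quad \psi(y)=\pm[y\circ z]
$$
for $x\in\ff^*$ and $y\in\fn^*$. The two signs depend on the conventions for the bar construction in the appendix, and they play no role.

The next lemma is a form of the theorem of \cite{BP} and \cite{We}. We include a proof because we need these particular generators.

\begin{lem}\label{lem:modp}
The map $\psi$ is an isomorphism.
\end{lem}
\begin{proof}
The subgroup $\Omega=\exp(p\fn)/\exp(p^2\fn)$ is central in $G$ and elementary abelian. Over $\Omega$, the extension classified by $z$ has a bijective $p$th power map. So for a basis $y_i$ of $\fn^*$, the $\psi(y_i)$ restrict to a basis of the Bocksteins in $H^2(\Omega,\F_p)$, modulo nilpotent elements. These restrictions form a regular sequence. By \cite{BH}, a sequence which is regular on a central elementary abelian subgroup is regular in $H^*(G,\F_p)$.

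By Lazard \cite{La}, the mod $p$ cohomology of a uniform group is the exterior algebra on its $H^1$. The spectral sequence of $\exp(p^2\fn)\to\exp(p\ff)\to G$ therefore starts with the Koszul complex $H^*(G,\F_p)\otimes\Lambda(\fn^*/p)$ of the sequence $\psi(y_i)$. By regularity its next page lies on the bottom row. Hence inflation identifies $H^*(G,\F_p)/(\psi(y_i))$ with $\Lambda(\ff^*/p)$. So $\psi$ is onto, and its source and target have the same Poincar\'e series.
\end{proof}

Let $(C^*(G),\delta)$ be the algebra of normalized cochains with values in $\Z_p$. The following is proved in the appendix.

\begin{pro}\label{pro:map}
There are a dga $(A,d)$ over $\Z_p$, a surjective quasi-isomorphism of dga's $\varphi:A\to(W,D)$, and a map of graded algebras $\Psi:A\to C^*(G)$ such that
$$
\delta\Psi=p\,\Psi d\qquad\text{and}\qquad[\Psi(a)\bmod p]=\psi(\varphi(a))\quad\text{for all }a\in A .
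$$
If $\ff'$ is a subalgebra with $\fn\subseteq\ff'\subseteq\ff$, these data can be chosen compatibly with restriction from $(\ff,\fn)$ to $(\ff',\fn)$.
\end{pro}

\begin{thm}[Comparison Theorem]\label{thm:comp}
There is a quasi-isomorphism of complexes $(W,pD)\to C^*(G)$ which induces a ring isomorphism $H^*(W,pD)\cong H^*(G,\Z_p)$. This isomorphism can be chosen compatibly with restriction to $(\ff',\fn)$.
\end{thm}
\begin{proof}
Since $W$ is a complex of free modules over a PID, $\varphi$ has a section $\iota$ which is a chain map. Then $\Psi\iota:(W,pD)\to C^*(G)$ is a chain map. On mod $p$ cohomology it induces $\psi$, which is an isomorphism. Both complexes are free of finite rank in each degree, so $\Psi\iota$ is a quasi-isomorphism.

We claim that $\Psi$ sends each cocycle of $\ker\varphi$ to a coboundary. As $\ker\varphi$ is acyclic, such a cocycle is $da$ with $\varphi(a)=0$. The class of $\Psi(a)$ mod $p$ is then zero, so $\Psi(a)=\delta u+pv$ for some cochains $u$ and $v$. This gives $\Psi(da)=p^{-1}\delta\Psi(a)=\delta v$, as claimed.

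It follows that the isomorphism sends the class of a cocycle $w$ to $[\Psi(a)]$, where $a$ is \emph{any} cocycle with $\varphi(a)=w$. This description is multiplicative and commutes with restriction.
\end{proof}

This proves Theorem~\ref{thm:A}. Together with (W1) it gives
\begin{equation}\label{eq:pH}
pH^m(G,\Z)\cong\cH^m\qquad(m>0).
\end{equation}
So $e(G)$ and $e_\infty(G)$ are $p$ times the exponent and the asymptotic exponent of $\cH$. Also, the page $B_{r+1}$ for $G$ is the $r$th Bockstein page of $(W,D)$.

Now let $\fL$ be any finite dimensional Lie algebra over $\F_p$. The group $G(\fL)$ is the central extension of $\fL$ by $\fL$ whose $p$th power map is the identity and whose commutator is the bracket. Lift the structure constants to $\Z_p$ in any way. On $W(\fL)=\Lambda(x_i)\otimes\Z_p[y_i]$ put
$$
Dx_i=py_i-q_i,\qquad Dy_i=p^{-1}Dq_i,\qquad\text{where } q_i=\sum_{j<l}c^i_{jl}x_jx_l .
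$$
The division is possible by the Jacobi identity mod $p$. A change of lifts is absorbed by adding quadratic expressions in the $x_j$ to the $y_i$.

\begin{cor}\label{cor:nolift}
There is a ring isomorphism $H^*(G(\fL),\Z_p)\cong H^*(W(\fL),pD)$.
\end{cor}
\begin{proof}
By Iwasawa's theorem, $\fL$ embeds in some $\mathfrak{gl}_s(\F_p)$. Let $\ff$ be its preimage in $\mathfrak{gl}_s(\Z_p)$, and let $\fn=p\,\mathfrak{gl}_s(\Z_p)$. Choose a basis $e_i$ of $\ff$ such that $pe_1,\dots,pe_n,e_{n+1},e_{n+2},\dots$ is a basis of $\fn$. Then $W(\fL)=W/I$ with $I=(x_j,Dx_j)_{j>n}$, and (W2) applies.

The common kernel in $G(\ff,\fn)$ of the characters $\psi(x_j)$, $j>n$, is $G(\fL)$. It has a central elementary abelian complement, generated by the $\exp(pe_j)$ with $j>n$. So restriction to $G(\fL)$ is onto in mod $p$ cohomology, and its kernel is generated by these $\psi(x_j)$ and their Bocksteins $\psi(Dx_j)$. Thus $\psi$ induces an isomorphism $W(\fL)/p\to H^*(G(\fL),\F_p)$. The proof of Theorem~\ref{thm:comp} now applies to the composites $A\to W(\fL)$ and $A\to C^*(G(\fL))$.
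\end{proof}

\section{Computation of the Asymptotic Exponent}\label{sec:einf}

From now on $\fg$ is a Chevalley lattice, with Cartan subalgebra $\fh$ and Chevalley basis vectors $e_\alpha$. The generators of $W=W(\fg)$ dual to $e_\alpha$ are $x_\alpha$ and $y_\alpha$.

Let $\theta$ be the highest root and put $m=h^\vee-2$. The roots $\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$ fall into $m$ pairs $\{\alpha,\theta-\alpha\}$, and these are all the pairs of roots with sum $\theta$. Their root vectors, together with $e_\theta$, span a Heisenberg subalgebra. We have
$$
Dx_\theta=ty_\theta-x'x_\theta-\omega,\qquad \omega=\sum_{\{\alpha,\theta-\alpha\}}N_{\alpha,\theta-\alpha}\,x_\alpha x_{\theta-\alpha},
$$
with $x'\in\fh^*$. The structure constants in $\omega$ are $\pm1$ or $\pm2$, except that one of the two constants in type $G_2$ is $\pm3$.

Let $W'$ be the quotient of $W$ obtained by killing all generators except $x_\theta$, $y_\theta$ and the $2m$ variables occurring in $\omega$. Both $d_0$ and $d_1$ pass to $W'$. There $Dx_\theta=ty_\theta-\omega$, and the other generators are cocycles.

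\begin{thm}[Asymptotic exponent]\label{thm:einf}
Assume that $\fg/p$ is simple; that is, $p\nmid n$ if $\fg=\fsl_n$, and $p\neq3$ in types $E_6$ and $G_2$. Then
$$
e_\infty(\Gamma_{\fg,k})=p^{1+a},\qquad a=\max_{0\leq j\leq h^\vee-2}\big((k-1)(j+1)-v_p(j!)\big).
$$
In particular $e_\infty(\Gamma_{\fg,k})=p\,t^{h^\vee-1}$ if $p\geq h^\vee-1$.
\end{thm}
\begin{proof}
Let $M>m+1$ be a power of $p$ so large that $pt^j$ divides $\binom Mj$ for $1\leq j\leq m+1$. Since $(x'x_\theta+\omega)^{m+2}=0$, the cocycle $\eta=(Dx_\theta/t)^M$ lies in $W$ and is congruent to $y_\theta^M$ mod $p$. For $l\geq1$ we have
\begin{equation}\label{eq:eta}
\eta^l=D(x_\theta P_l),\qquad P_l=\sum_{j=0}^m\binom{Ml-1}{j}\,t^{-j-1}\,y_\theta^{Ml-1-j}(-\omega)^j .
\end{equation}
The binomial coefficients here are units. For $j\leq m$, the element $\omega^j$ is $j!$ times an element of $W$ which is nonzero mod $p$. So $p^a$ is the exact denominator of $P_l$, and $p^a$ kills the class of $\eta^l$.

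Conversely, the coboundaries of $W'$ are the elements $(ty_\theta-\omega)P$ with $P\in W'$ not involving $x_\theta$. The image of $\eta^l$ in $W'$ is $(ty_\theta-\omega)P_l$, and $ty_\theta-\omega$ is not a zero divisor in $W'\otimes\Q$. So $b\eta^l$ can be a coboundary only if $bP_l$ is integral. Hence $\eta^l$ has order exactly $p^a$ in $\cH$, for every $l$.

The module $\fg^*/p$ is irreducible with restricted highest weight, so it remains irreducible for $\mathbf G(\F_p)$ by Steinberg's theorem. We can therefore choose $\mathbf G(\Z_p)$-conjugates $\eta_1,\dots,\eta_n$ of $\eta$ which reduce mod $p$ to the $M$th powers of a basis of $\fg^*/p$. Then $W$ is a finitely generated module over $\Z_p[\eta_1,\dots,\eta_n]$, and so is its cohomology. In large degrees every class thus lies in the ideal generated by the $\eta_i$, and is killed by $p^a$. Now apply \eqref{eq:pH}.
\end{proof}

The use of finite generation to bound $e_\infty$ from above goes back to Adem \cite{Ad}. Lower bounds from central extensions, with the Heisenberg groups of rank two as examples, were given by Leary \cite{Le}.

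\section{Invariant Polynomials and Exceptional Torsion}\label{sec:inv}

In this section $p>h$. Let $r$ be the rank of $\fg$, let $\Sigma$ be the Weyl group, and let $\pi\in S^N(\fh^*)$ be the product of the positive roots. We use the following standard facts (see \cite{De} and \cite{CR} for the invariants).

The Killing form is perfect over $\Z_p$. Restriction $f\mapsto\bar f$ is an isomorphism from the invariants of $S(\fg^*)$ onto $S(\fh^*)^\Sigma$. This ring is polynomial on generators $C_1,\dots,C_r$ of degrees $2=n_1\leq\dots\leq n_r=h$, where $C_1$ is the Killing form. The order $|\Sigma|=\prod n_i$ is a unit, and $\sum(2n_i-1)=\dim\fg$. The Jacobian $J$ of the $\bar C_i$ is a unit multiple of $\pi$.

We view the $C_i$ as polynomials in the $y$'s. They are cocycles of $W$, the dual Casimirs of \cite{PR}. The subalgebra of $W$ generated by the $x_j$ and $Dx_j$ is acyclic, and it contains the $ty_j$. So there are $u_i\in W$ with
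\begin{equation}\label{eq:u}
Du_i=t^{n_i}C_i .
\end{equation}

Let $R:S(\fg^*)\otimes\Q\to\Q_p[C_1,\dots,C_r]$ be the equivariant projection. For $w\in W\otimes\Q$, take the coefficient in $w$ of the product of all the exterior generators, apply $R$, and call the result $\int w$. This operation is linear over the $C_i$. Also $\int Dw=0$, because the top coefficient of $Dw$ lies in $\fg\cdot S(\fg^*)\otimes\Q$.

The next lemma is an algebraic counterpart of Macdonald's formula \cite{Ma} for the volume of a compact Lie group.

\begin{lem}\label{lem:vol}
The constant $\int u_1\cdots u_r$ is a unit of $\Z_p$.
\end{lem}
\begin{proof}
Changing one $u_i$ by a coboundary changes this constant by an element of the ideal $(C_1,\dots,C_r)$, hence not at all. So we may use any solutions of \eqref{eq:u} in $W\otimes\Q$.

Let $x_1,\dots,x_r$ be the generators dual to the simple coroots. Write the element $\sum x_j\otimes e_j$ of $W\otimes\fg$ as $X_0+X'$, where $X_0$ is its component in $W\otimes\fh$ and $X'$ involves only root vectors. Let $F_s$ be the curvature $DX_s+\frac12[X_s,X_s]$ of $X_s=X_0+sX'$. Then
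$$
F_0=DX_0,\qquad F_1=t\sum y_j\otimes e_j,\qquad F_s=(1-s)F_0+sF_1+\tfrac{s^2-s}{2}[X',X'].
$$
None of these involves $x_1,\dots,x_r$. The Chern--Weil transgression formula gives
$$
t^{n_i}C_i-\bar C_i(Dx_1,\dots,Dx_r)=Db_i,\qquad b_i=n_i\int_0^1C_i(X',F_s,\dots,F_s)\,ds .
$$
So we may take
$$
u_i=b_i+n_i^{-1}\sum_{j\leq r}x_j\,(\partial_j\bar C_i)(Dx_1,\dots,Dx_r).
$$
A top monomial contains all of $x_1,\dots,x_r$, so the $b_i$ contribute nothing to the top coefficient of $u_1\cdots u_r$. That coefficient is therefore the same as for $|\Sigma|^{-1}x_1\cdots x_rJ(Dx_1,\dots,Dx_r)$. Modulo the $y$'s we have $Dx_j=-\sum_{\alpha>0}x_j(\alpha^\vee)x_\alpha x_{-\alpha}$, so it equals $\pm|\Sigma|^{-1}(\prod_{\alpha>0}\partial_{\alpha^\vee})J$.

Let $\rho$ be half the sum of the positive roots. The lowest term of Weyl's denominator formula reads $N!\,\pi=\sum_{w\in\Sigma}\operatorname{sgn}(w)(w\rho)^N$. It gives
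\begin{equation}\label{eq:pi}
\Big(\prod_{\alpha>0}\partial_{\alpha^\vee}\Big)\pi=|\Sigma|\prod_{\alpha>0}\langle\rho,\alpha^\vee\rangle .
\end{equation}
Each factor $\langle\rho,\alpha^\vee\rangle$ lies between $1$ and $h-1$, so this is a unit.
\end{proof}

\begin{lem}\label{lem:R}
If $s\leq p-h$, then $R$ maps $S^s(\fg^*)$ into $\Z_p[C_1,\dots,C_r]$.
\end{lem}
\begin{proof}
Use the Killing form to turn a polynomial $f$ into a constant coefficient operator $\partial(f)$. For $f,g$ of equal degree, on $\fg$ or on $\fh$, put $(f,g)=\partial(f)g$. This form is integral and invariant, so $(f,g)=(Rf,g)$ when $g$ is invariant. It is therefore enough to show that the form is perfect on the invariants of degree $s$.

For invariant $f$ and $g$, Harish-Chandra's formula \cite{HC} says that $\pi\cdot\overline{\partial(f)g}=\partial(\bar f)(\pi\bar g)$. Applying $\partial(\pi)$ gives $(\pi,\pi)(f,g)=(\pi\bar f,\pi\bar g)$, and $(\pi,\pi)$ is a unit by \eqref{eq:pi}. So we need the form to be perfect on the sign component of $S^{s+N}(\fh^*)$.

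Working in an orthogonal basis, one sees that the radical of the form mod $p$ is the ideal generated by the $p$th powers of linear forms. In degree $s+N$ this is a quotient of the $\Sigma$-module $\fh^*\otimes S^{s+N-p}(\fh^*)/p$. The highest degree in which $\fh^*$ occurs in the coinvariant algebra is $h-1$. By Poincar\'e duality in that algebra, $\fh^*\otimes\operatorname{sgn}$ first occurs in $S(\fh^*)$ in degree $N-h+1$. Since $s+N-p\leq N-h$, the radical has no sign component.
\end{proof}

\begin{pro}[Order of the top invariant]\label{pro:low}
If $1\leq j\leq p/h$, then $C_r^j$ has order exactly $t^h$ in $\cH^{2hj}$.
\end{pro}
\begin{proof}
We have $t^hC_r^j=D(u_rC_r^{j-1})$. Suppose that $t^hC_r^j=pDv$ for some $v\in W$ of degree $2hj-1$.

Let $\lambda(w)$ be the value of $\int u_1\cdots u_{r-1}w$ at $C_1=\dots=C_{r-1}=0$, $C_r=1$. By \eqref{eq:u}, $\lambda$ vanishes on the coboundaries of $W\otimes\Q$. By (W1) it then vanishes on all cocycles of positive degree. Hence $\lambda(u_rC_r^{j-1})=p\lambda(v)$.

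The left side is a unit by Lemma~\ref{lem:vol}. The top coefficient of $u_1\cdots u_{r-1}v$ is a polynomial of degree $h(j-1)\leq p-h$, so $\lambda(v)\in\Z_p$ by Lemma~\ref{lem:R}. This is a contradiction.
\end{proof}

For $k\geq2$ we have $t^h>t^{h^\vee-1}$. So Theorem~\ref{thm:einf}, Proposition~\ref{pro:low} and \eqref{eq:pH} prove all of Theorem~\ref{thm:C} except the upper bound on $e(G)$.

\section{Computation of the Integral Cohomology for $\fsl_2$}\label{sec:sl2}

Here $p$ is again any odd prime. In the notation of \cite{PR}, the differential of $W=W(\fsl_2)$ is
\begin{align*}
Dx_0&=ty_0+x_+x_-,& Dy_0&=y_-x_+-y_+x_-,\\
Dx_\pm&=ty_\pm\pm2x_0x_\pm,& Dy_\pm&=\pm2(y_\pm x_0-y_0x_\pm),
\end{align*}
and $\kappa=y_0^2+y_+y_-$ is a cocycle.

For $n\in\Z$ and $i,l\geq0$, put $d=2|n|+2i+4l$. Let $M(n,i,l)$ be the graded group with one copy of $\Z/\gcd(n,i,t)$ in each of the degrees
$$
d,\ d+1\quad\text{if }i=0,\qquad\qquad d,\ d+1,\ d+1,\ d+2\quad\text{if }i>0 .
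$$
For $l\geq1$, put $q_l=\min(t,p^{\lfloor\log_p(2l-1)\rfloor})$.

\begin{thm}[$\fsl_2$-computation]\label{thm:full}
The graded group $\cH(\fsl_2)$ is obtained from
$$
\bigoplus_{(n,i)\neq(0,0)}\ \bigoplus_{l\geq0}M(n,i,l)
$$
by making two changes for each $l\geq1$. One summand $\Z/q_l$ is removed from degree $4l-1$. One summand $\Z/(t^2/q_l)$, generated by $\kappa^l$, is added in degree $4l$.
\end{thm}

This determines $H^*(\Gamma_{\fsl_2,k},\Z)$ additively. By \eqref{eq:pH} each order is multiplied by $p$. The number of further summands $\Z/p$ is fixed by the mod $p$ Betti numbers, which are $\binom{m+2}{2}$ by Lemma~\ref{lem:modp}.

\begin{proof}
Give $x_\pm,y_\pm$ weight $\pm1$ and $x_0,y_0$ weight $0$. Let $W_n$ be the subcomplex of weight $n$. The Weyl group interchanges $W_n$ and $W_{-n}$, so we may assume $n\geq0$. In $V=W[y_+^{-1}]$ put
$$
\zeta=x_+/y_+,\qquad\xi=x_0-y_0\zeta,\qquad\nu=Dy_0 .
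$$
(The quotient $x_+/y_+$ already occurs in two of the cocycles listed in \cite{PR}.) Then $V=\Lambda(\zeta,\xi,\nu)\otimes\Z_p[y_0,\kappa,y_+^{\pm1}]$. Using $\nu\zeta=x_+x_-$ one finds
$$
D\zeta=t,\qquad Dy_+=2\xi y_+,\qquad Dy_0=\nu,\qquad D\xi=D\nu=D\kappa=0 .
$$
So $V_n$ is the direct sum, over $i,l\geq0$, of the subcomplexes
$$
y_+^n\kappa^l\,\Lambda(\zeta,\xi)\otimes\langle y_0^i,\ y_0^{i-1}\nu\rangle ,
$$
where the last basis element is omitted if $i=0$. This is the Koszul complex of the numbers $t,2n,i$, or of $t,2n$ if $i=0$, and it starts in degree $d-1$. Its cohomology is $M(n,i,l)$.

A monomial of positive weight cannot contain a negative power of $y_+$. So $W_n=V_n$ for $n>0$, and only weight zero remains.

The quotient $Q=V_0/W_0$ has basis $\zeta y_0^s$, $\zeta x_0y_0^s$ for $s\geq0$. Its differential is $D(\zeta y_0^s)=0$, $D(\zeta x_0y_0^s)=-t\zeta y_0^{s+1}$. So $Q$ has no even cohomology, and for $s\geq1$ the group $H^{2s-1}(Q)=\Z/t$ is generated by $\zeta y_0^s$. This gives exact sequences
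$$
0\to H^{2s-1}(W_0)\to H^{2s-1}(V_0)\xrightarrow{\ \chi\ }\Z/t\to H^{2s}(W_0)\to H^{2s}(V_0)\to0 .
$$
Put $g_i=\gcd(i,t)$. The group $H^{2s-1}(V_0)$ is a direct sum of cyclic groups of orders $g_i$. They are generated by
$$
\kappa^jy_0^{i-1}\nu\quad(i>0)\qquad\text{and}\qquad \xi\kappa^jD(\zeta y_0^i)/g_i\quad(i\geq0),
$$
where $i+2j=s-1$. The generators of the first kind lie in $W$, so $\chi$ kills them. Since $D(\zeta y_0^i)=ty_0^i+iy_0^{i-1}x_+x_-$, a generator of the second kind goes to $-t/g_i$. Thus $\chi$ is injective on each summand of the second kind, and a largest such summand is a complement to $\ker\chi$.

If $s$ is odd, we may take the summand with $i=0$. Then $\chi$ is onto, and the only effect is to delete the odd part of $M(0,0,(s-1)/2)$.

If $s=2l$, then $i$ runs over the odd numbers up to $2l-1$, and the largest $g_i$ is $q_l$. So one summand $\Z/q_l$ is deleted in degree $4l-1$, and we have an exact sequence
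$$
0\to\Z/(t/q_l)\to H^{4l}(W_0)\to H^{4l}(V_0)\to0 .
$$
As $\zeta\kappa^l=\zeta y_0^{2l}$ in $Q$, the subgroup on the left is generated by $D(\zeta\kappa^l)=t\kappa^l$. On the right, $\kappa^l$ generates the summand $\Z/t$ of $M(0,0,l)$. So $\kappa^l$ has order $t^2/q_l$ in $H^{4l}(W_0)$.

Any other cyclic generator on the right has order $g$ dividing $t$. If $w$ is a lift of it, then $gw$ is a multiple of $t\kappa^l$. We can therefore subtract a multiple of $\kappa^l$ from $w$ to get a lift of order $g$. This gives the stated decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every $M(n,i,l)$ is killed by $t$. So $t\cH$ is the direct sum of the cyclic groups generated by the $t\kappa^l$, of orders $t/q_l$. Such a group is nonzero exactly when $2l-1<t$, that is, when $l\leq(t-1)/2$. Every $\kappa^l$ has order at least $t$, and $\kappa$ has order $t^2$. Now apply \eqref{eq:pH}.
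\end{proof}

\section{Weights, Transfer and Bounds on the Exponent}\label{sec:weights}

\begin{lem}[Transfer]\label{lem:tr}
Let $\fp$ be a subalgebra of $\fg$ such that $\fg/\fp$ is free of rank $c$. Then $t^c$ kills the kernel of $\cH(\fg)\to\cH(\fp)$.
\end{lem}
\begin{proof}
Put $\ff'=\fp+t\fg$. The restriction map factors through $W(\ff',t\fg)$, and $W(\ff',t\fg)\to W(\fp,t\fp)$ is a quasi-isomorphism by (W2). By Theorem~\ref{thm:comp} and \eqref{eq:pH}, a class in the kernel corresponds to a class of $\Gamma_{\fg,k}$ which vanishes on the subgroup $G(\ff',t\fg)$. That subgroup has index $t^c$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:C}. The case of rank one is contained in Theorem~\ref{thm:B}, and $N=h$ in rank two.

\begin{pro}
If $\fg$ has rank at least two and $p>h$, then $t^N\cH(\fg)=0$.
\end{pro}
\begin{proof}
The complex $W(\fg)$ is the direct sum of its weight spaces $W(\fg)_\mu$, with $\mu$ in the root lattice. Fix a simple root $\alpha$, and a cocharacter $\gamma\neq0$ which vanishes on $\alpha$ and is positive on the other simple roots. Let $\fp$ be the parabolic subalgebra on which $\gamma$ has nonnegative weights. It has codimension $N-1$, and its Levi factor is $\fl=\fsl_2\times\ker\alpha$. Every weight $\mu$ of $W(\fp)$ satisfies $\langle\mu,\gamma\rangle\leq0$, and $W(\fp)_0=W(\fl)_0$.

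Let $\mu\neq0$. The Weyl conjugates of $\gamma$ span the rational cocharacter space and have sum zero. So one of them pairs positively with $\mu$. The corresponding conjugate of $\fp$ has no cochains of weight $\mu$. By Lemma~\ref{lem:tr}, $t^{N-1}$ kills $\cH(\fg)_\mu$.

Now let $w\in\cH(\fg)_0$ be homogeneous. Since $\ker\alpha$ is abelian, $W(\ker\alpha)$ is a direct sum of $\Z_p$ and of complexes $\Z_p\xrightarrow{t}\Z_p$. So $\cH(\fl)$ is the direct sum of $\cH(\fsl_2)$ and a group killed by $t$. By Theorem~\ref{thm:full}, $t\cH(\fl)$ is generated by the $t\kappa^l$.

The form $C_1$ restricts to a unit multiple of $\kappa$ on $\fsl_2$. After subtracting from $w$ a multiple of a power of $C_1$, we thus get a class $w'$ such that $tw'$ restricts to zero on $\fl$, and hence on $\fp$. Then $t^Nw'=0$ by Lemma~\ref{lem:tr}. Finally $t^2$ kills $C_1$ by \eqref{eq:u}, and $N\geq2$.
\end{proof}

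Weights also separate the two spectral sequences.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Here $t=p$, and $B_1=E_0$ and $B_2=E_1$ for every $\fg$. For $\fsl_2$, Theorem~\ref{thm:B} shows that $B_4$ is trivial. It also shows that $B_3$ has a basis with one element in each of the degrees $0$, $4l-1$ and $4l$, for $1\leq l\leq(p-1)/2$. This agrees with the pages $E_3$ and $E_2$ computed in \cite{PR}.

In general, the differential on $B_2=E_1$ is the Bockstein of $(W,d_0+pd_1)$. It equals $d_1+\beta'$, where $\beta'$ is the Bockstein of $(W,d_0)$. Both terms preserve weight. The first raises polynomial degree by one and the second preserves it. Taking leading terms shows that the rank of $d_1+\beta'$ is at least that of $d_1$, in each total degree and each weight. So $\dim B_3\leq\dim E_2$ in each total degree and each weight.

Consider the weight of $y_\theta^p$. The coroot $\theta^\vee$ acts on this weight space by $-2p$. By (W3) its cohomology is killed by $p$, so $B_3$ vanishes in this weight.

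On the other hand, $y_\theta^p$ is a cycle mod $p$ for both $d_0$ and $d_1$. Suppose it were zero in $E_2$. Then there would be an element $w\in W/p$ of exterior degree one with $d_0w=0$ and $d_1w=y_\theta^p$. In the quotient $W'/p$ of Section~\ref{sec:einf}, the second equation forces $w=(x_\theta+\sum b_\alpha x_\alpha)y_\theta^{p-1}$. The first then gives $\omega\equiv0$ mod $p$. This is false unless $h^\vee=2$, that is, unless $\fg=\fsl_2$.
\end{proof}

\section{Comments on Remaining Questions}\label{sec:comments}

Theorem~\ref{thm:C} suggests that $e(\Gamma_{\fg,k})=p\,t^h$ whenever $p>h$. We have proved the lower bound in all types, but equality only in rank at most two. By Theorem~\ref{thm:A}, what is missing is the purely algebraic statement $t^h\cH(\fg)=0$. The first open case is $\fsl_4$. The exceptional dimension has been determined only for $\fsl_2$, and we do not claim that the bound $2h\lfloor p/h\rfloor$ is sharp in other types.

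The groups of Theorem~\ref{thm:B} satisfy $e=e_\infty^2/p$, and the symplectic groups of Theorem~\ref{thm:C} satisfy $e\geq e_\infty^2/p$. So a bound for $e$ in terms of $e_\infty$, valid for all $p$-groups, would have to be at least quadratic. We do not know whether there is such a bound.

\appendix
\section{Construction of the Comparison Map}

We prove Proposition~\ref{pro:map}, keeping the notation of Section~\ref{sec:weil}.

\subsection{The enveloping algebra}

Let $L$ be the differential graded Lie algebra with $L_0=\ff$ and $L_1=\{\bar a:a\in\fn\}$ a copy of $\fn$, where
$$
\partial\bar a=a,\qquad[v,\bar a]=\overline{[v,a]},\qquad[L_1,L_1]=0 .
$$
Let $U$ be its enveloping algebra. Let $BU$ be the reduced bar construction, and put $A=\operatorname{Hom}(BU,\Z_p)$.

The graded symmetric tensors in the suspension of $L$ form a subcoalgebra of $BU$, the Chevalley--Eilenberg complex of $L$. It is classical that its inclusion is a quasi-isomorphism (see \cite[Ch.~XIII]{CE} and \cite[\S1]{Ha}). Indeed the Poincar\'e--Birkhoff--Witt filtration reduces this to the computation of $\operatorname{Tor}$ over $S(\ff)\otimes\Lambda(\fn)$. Both complexes are free and bounded below, and the inclusion splits as a map of modules. So its dual is a surjective quasi-isomorphism of dga's.

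The dual of the Chevalley--Eilenberg complex is $(W,D)$, after adjusting the signs of the generators. This defines $\varphi:A\to W$. Explicitly, $\varphi$ restricts a multilinear form on $U$ to $L$, which gives an element of the tensor algebra $T(\ff^*\oplus\fn^*)$, and then passes to the graded commutative quotient.

Let $K\subseteq U$ be the enveloping algebra of the ideal $p\fn\oplus pL_1$. As a complex, $K$ is the standard resolution $U(p\fn)\otimes\Lambda(p\fn)$ of $\Z_p$. So there is a $\Z_p$-linear map $s$ of degree one with $\partial s(w)=w$ for every cycle $w$ of positive degree. It can be taken to be part of a contracting homotopy, and so it keeps this property after $p$-adic completion.

We denote degreewise $p$-adic completion by a hat. Poincar\'e--Birkhoff--Witt bases show that $\hat K$ embeds in $\hat U$ and that
\begin{equation}\label{eq:K}
\hat K_j\subseteq p^j\hat U_j .
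\end{equation}
Since $p$ is odd, $p^j/j!$ is divisible by $p^2$ for $j\geq2$ and tends to zero. The exponential series therefore embeds the group $\exp(p\ff)$ in the units of $\hat U_0$. Conjugation by $\exp(pv)$ is $\exp(p\operatorname{ad}v)$. It preserves $\hat K$ and is the identity on $\hat K/p\hat K$.

\subsection{The twisting cochain}

\begin{lem}\label{lem:twist}
There are functions $f_m:G^m\to\hat U_{m-1}$, with $f_1=\sigma$, such that for $m\geq2$
\begin{equation}\label{eq:Ainf}
\begin{split}
\partial f_m(g_1,\dots,g_m)=\sum_{i=1}^{m-1}(-1)^i\big(&f_i(g_1,\dots,g_i)\,f_{m-i}(g_{i+1},\dots,g_m)\\
&-f_{m-1}(g_1,\dots,g_ig_{i+1},\dots,g_m)\big),
\end{split}
\end{equation}
and $f_m$ vanishes when one of its arguments is $1$. Moreover
$$
f_1\equiv1+p\ell\pmod{p^2},\qquad f_2\equiv-p^2\bar z\pmod{p^3},
$$
and $f_m\equiv0\pmod{p^{m+1}}$ for $m\geq3$.
\end{lem}
\begin{proof}
We construct $f_m$ in the form $k_m\,\sigma(g_1\cdots g_m)$, with $k_1=1$ and $k_m\in\hat K_{m-1}$. Put $a=pz(g_1,g_2)$, which lies in $K_0$, and set
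$$
k_2=-\sum_{j\geq1}\frac{p^j}{j!}\,a^{j-1}\bar a .
$$
Then $\partial k_2=1-\exp(pa)$. By \eqref{eq:section} this is \eqref{eq:Ainf} for $m=2$. Also $k_2\equiv-p\bar a$ modulo $p^2\hat K$.

We show by induction that for $m\geq3$ one can take $k_m\in p^2\hat K$. In the right side of \eqref{eq:Ainf}, move all values of $\sigma$ to the right and multiply them together. This conjugates some of the $k_j$ by elements of $\exp(p\ff)$, and it introduces factors $\exp(pa)\in1+p\hat K$. So the right side equals $w_m\,\sigma(g_1\cdots g_m)$ with $w_m\in\hat K_{m-2}$. By the equations \eqref{eq:Ainf} for smaller $m$, the element $w_m$ is a cycle, and it vanishes if some $g_i=1$.

For $m=3$ we get
$$
w_3\equiv p\big(\bar a(g_2,g_3)-\bar a(g_1g_2,g_3)+\bar a(g_1,g_2g_3)-\bar a(g_1,g_2)\big)\pmod{p^2\hat K}.
$$
Since $z$ is a cocycle mod $p$, this shows $w_3\in p^2\hat K$. For $m\geq4$, each term of $w_m$ contains either a factor $k_j$ with $j\geq3$ or two factors $k_2$. So again $w_m\in p^2\hat K$. In both cases we put $k_m=s(w_m)$.

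The congruences for $f_m$ with $m\geq2$ now follow from \eqref{eq:K}. The one for $f_1$ is read off from the exponential series.
\end{proof}

\subsection{The map on cochains}

Put $\tau_1=\sigma-1$, and $\tau_m=f_m$ for $m\geq2$. Let $C_*(G)$ be the normalized chain coalgebra of $G$, with boundary $b$. The equations \eqref{eq:Ainf} say that $\partial\tau+\tau b=\tau\cup\tau$, so $\tau$ is a twisting cochain. It therefore defines a map of differential graded coalgebras $C_*(G)\to B\hat U$,
$$
[g_1|\cdots|g_m]\longmapsto\sum_{m_1+\dots+m_j=m}[\tau_{m_1}|\cdots|\tau_{m_j}],
$$
where the $\tau_{m_i}$ are evaluated on consecutive blocks of $g_1,\dots,g_m$.

A $\Z_p$-valued multilinear form on $U$ extends uniquely to $\hat U$. So dualizing gives a map of dga's $\Phi:A\to C^*(G)$. By Lemma~\ref{lem:twist}, $\tau_m$ is divisible by $p^m$. Hence $\Phi$ is divisible by $p^m$ in degree $m$, and we define
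$$
\Psi=p^{-m}\Phi\qquad\text{on }A^m .
$$
This is a map of graded algebras, and $\delta\Psi=p\Psi d$.

Modulo $p$, the function $p^{-m}\tau_m$ equals $\ell$ for $m=1$, equals $-\bar z$ for $m=2$, and is zero for $m\geq3$. All these values lie in $L$. So $\Psi(a)$ mod $p$ depends only on the image of $a$ in $T(\ff^*\oplus\fn^*)$. On that algebra it is the multiplicative map sending $x\in\ff^*$ to $\pm x\circ\ell$ and $y\in\fn^*$ to $\pm y\circ z$. As $H^*(G,\F_p)$ is graded commutative, the class of $\Psi(a)$ mod $p$ is $\psi(\varphi(a))$.

Finally let $\fn\subseteq\ff'\subseteq\ff$. The algebra $K$ and the map $s$ depend only on $\fn$, and $\sigma$ maps $G(\ff',\fn)$ into $\exp(p\ff')$. So the restrictions of the $f_m$ to $G(\ff',\fn)$ are exactly the functions that the construction produces for $(\ff',\fn)$. This gives the compatibility with restriction and completes the proof of Proposition~\ref{pro:map}. \qed

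\end{document}
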